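# An infinite family of asymptotically flat magnetized Morgan-Morgan thin disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain exact solutions of the Einstein-Maxwell equations for static thin disks of finite radius whose magnetic field is produced by their own current. Unlike the known magnetized Morgan-Morgan disks, they are asymptotically flat and can have positive mass. The metric and the magnetic potential are elementary functions. We prove that they are regular outside the disk for all values of the parameters, and that the energy conditions hold in an explicit range, which is sharp in both the vacuum and the weak gravity limits. We also construct exact disks with any finite number of prescribed small magnetic multipole coefficients.

## 1 Introduction

Thin disks are simple models of galaxies and accretion flows, and they are among the few extended sources whose relativistic field can be found exactly. Magnetic fields are important in these systems. It is therefore natural to look for an exact model of an isolated magnetized disk. Such a model should have finite radius, no electric charge, physically acceptable matter and a field that decays at infinity.

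Static vacuum disks of finite radius go back to Bonnor and Sackfield [1] and to Morgan and Morgan [2], and the rigidly rotating dust disk was found by Neugebauer and Meinel [3]. Disks with magnetic fields have been obtained by cutting and reflecting known solutions [4, 5, 6] and from magnetically polarized matter [7], but these sources extend to infinity. Harrison transformations of rotating finite disks give asymptotically flat solutions, which always carry a net charge [8].

For finite uncharged disks, Gutiérrez-Piñeres and González [9] magnetized the Morgan-Morgan family by the Horský-Mitskievitch method, and a central black hole was added in [10]. These disks lie in a Melvin universe, so the spacetimes are not asymptotically flat. García-Duque and García-Reyes [11] gave another magnetization, in which the disk carries no current, and found that their solutions are singular, massless or not asymptotically flat. In the models of [12] the current spreads over the whole plane. We know of no earlier exact solution with all the properties listed above.

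The purpose of this paper is to construct such solutions. For each Morgan-Morgan disk of radius $a$ and each length $k>0$ we give an elementary, asymptotically flat solution that is analytic outside the disk and has a nonzero magnetic dipole moment. The vacuum disk is recovered as $k\to\infty$. If $-V_0$ is the central potential of the vacuum disk, every member of the family satisfies all the energy conditions when $V_0\le 6/25$ and $k\ge 2a\cosh V_0$. A larger range is given in (28).

Our tools are Neugebauer's Bäcklund transformation [13] and Bonnor's correspondence between stationary and magnetostatic fields [14]. Local superposition formulas of this kind are well known [15]. The choice of integration constants that makes the poles of the transformation removable is due to Ansorg and Meinel [16, 17], who used it for rotating vacuum disks; in [17] global regularity was checked numerically. Our contribution is the magnetostatic disk family, together with proofs of its global regularity and of the properties of its source.

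The paper is organized as follows. Section 2 collects the field equations and the surface quantities. Section 3 presents the solution, and Section 4 evaluates it in closed form. In Section 5 we study its regularity, its asymptotic behavior and the energy conditions. Section 6 treats higher magnetic multipoles, and Section 7 summarizes the results. The field equations are verified in the Appendix.

## 2 Einstein-Maxwell equations and thin disks

We use geometrized Gaussian units, the four-potential $A(r,z)\,d\varphi$ and the Weyl-Lewis-Papapetrou (WLP) metric

$$ds^2=-e^{2\Phi}dt^2+e^{-2\Phi}\left[r^2d\varphi^2+e^{2\Lambda}(dr^2+dz^2)\right].\tag{1}$$

Let $\chi$ be the magnetic scalar potential and $\mathcal E_\pm=e^\Phi\pm\chi$. Outside the sources the field equations are [18]

$$\nabla^2\Phi=e^{-2\Phi}|\nabla\chi|^2,\qquad \nabla\cdot(e^{-2\Phi}\nabla\chi)=0,\tag{2}$$

$$\partial A=-ire^{-2\Phi}\partial\chi,\qquad \partial r\,\partial\Lambda=re^{-2\Phi}\,\partial\mathcal E_+\,\partial\mathcal E_- .\tag{3}$$

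Here $\nabla$ is the flat three-dimensional gradient, and $\partial$ is the complex derivative with respect to $\zeta=z+ir$ or any other holomorphic coordinate.

The integrability condition for $A$ is the second equation of (2). The one for $\Lambda$ then reads $\Phi_{,z}(\nabla^2\Phi-e^{-2\Phi}|\nabla\chi|^2)=0$. Hence real analytic functions that satisfy (3), with $\Phi_{,z}\not\equiv0$, solve all the equations.

Suppose that $\Phi$, $\Lambda$ and $A$ are continuous and even in $z$. The junction conditions [9, 18] give a disk without charge or radial pressure, whose energy density, azimuthal pressure and current density are

$$\epsilon=\frac{e^{\Phi-\Lambda}}{4\pi}(2\Phi_{,z}-\Lambda_{,z}),\qquad P=\frac{e^{\Phi-\Lambda}}{4\pi}\Lambda_{,z},\qquad j=\frac{e^{-\Lambda}}{2\pi}\chi_{,r},\tag{4}$$

evaluated at $z=0^+$. The weak, strong and dominant energy conditions hold together exactly when $\epsilon\ge|P|$, that is, when

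$$\Phi_{,z}\ge0,\qquad \Phi_{,z}\ge\Lambda_{,z}.\tag{5}$$

Where $0<P<\epsilon$, the source consists of two oppositely charged dust streams that counterrotate with speed $\sqrt{P/\epsilon}$, as in [9].

## 3 The Bäcklund transformation and the WLP metric

### 3.1 The seed metric

Let $\nu(\tau)$ be a nonzero even polynomial that is nonincreasing on $[0,a]$ and has a zero of order $n\ge1$ at $a$. Define

$$H[f]=\int_{-a}^a\frac{f(\tau)\,d\tau}{\rho_\tau},\qquad \rho_\tau=\sqrt{r^2+(z-i\tau)^2},\qquad V=H[\nu],\tag{6}$$

with $\operatorname{Re}\rho_\tau>0$. The function $V$ is harmonic outside the disk $z=0$, $r\le a$. The seed is the vacuum solution $\Phi=-V$, $\Lambda=\Lambda_V$, where $\partial r\,\partial\Lambda_V=r(\partial V)^2$ and $\Lambda_V=0$ on the axis. Its mass is $m=\int_{-a}^a\nu\,d\tau$.

For $k>0$ we put $V_k=V(0,k)$ and introduce the real functions

$$R_\pm=\sqrt{r^2+(z\mp k)^2},\qquad b_\pm=\frac{R_\pm}{2}\,H\!\left[\frac{\nu}{k\mp i\tau}\right].\tag{7}$$

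The reflection $z\to-z$ exchanges $b_+$ and $b_-$. Since $\rho_\tau^2=(\zeta-i\tau)(\bar\zeta-i\tau)$, we have

$$\partial\frac{R_\pm}{\rho_\tau}=(i\tau\mp k)\frac{R_\pm}{\zeta\mp k}\,\partial\frac1{\rho_\tau},\qquad\text{and so}\qquad \partial b_\pm=\mp\frac{R_\pm}{2(\zeta\mp k)}\,\partial V.\tag{8}$$

On the upper half of the axis $\rho_\tau=z-i\tau$, and partial fractions give

$$b_+=\tfrac12|V-V_k|,\qquad b_-=\tfrac12(V+V_k).\tag{9}$$

### 3.2 The solution with a magnetic field

Write $\zeta=k\cosh\omega$ and $\omega=\eta+i\theta$, with $\eta\ge0$ and $0\le\theta\le\pi$. Set

$$u=\cosh\eta,\qquad p=\sinh\eta,\qquad v=\cos\theta,\qquad q=\sin\theta .$$

Then $r=kpq$, $z=kuv$ and $R_\pm=k(u\mp v)$. For $\alpha=b_++b_-$ and $\delta=b_--b_+$, equation (8) becomes

$$\partial\alpha=\frac{iq\,\partial V}{\sinh\omega},\qquad \partial\delta=\frac{p\,\partial V}{\sinh\omega}.\tag{10}$$

We abbreviate

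$$\begin{gathered}C=\cosh\alpha,\quad S=\sinh\alpha,\quad c=\cosh\delta,\quad s=\sinh\delta,\\ E_\pm=uC\pm vc,\qquad G_\pm=S\pm s,\qquad D_\pm=E_\pm+G_\pm,\\ N=E_+E_--G_+G_-=p^2C^2+q^2c^2,\qquad D=D_+D_- .\end{gathered}\tag{11}$$

The magnetized solution is

$$\begin{aligned}e^\Phi&=e^V\frac ND,\qquad\qquad \chi=2e^V\,\frac{vcS-uCs}{D},\\[2pt] e^\Lambda&=e^{\Lambda_V}\left[\frac{N}{(p^2+q^2)\cosh^2V_k}\right]^2,\\[2pt] A&=2k\left[\frac1{\cosh V_k}-e^{-V}\,\frac{p^2C(c+vs)+q^2c(C+uS)}{N}\right].\end{aligned}\tag{12}$$

Equivalently, $\mathcal E_\pm=e^V(E_\pm-G_\pm)/D_\pm$. The Appendix shows that (12) satisfies (3), and $\Phi_{,z}>0$ at the center of the disk by (25) and (26) below. Thus (12) solves the Einstein-Maxwell equations.

Under $z\to-z$ only $v$ and $\delta$ change sign. Therefore $\Phi$, $\Lambda$ and $A$ are even and $\chi$ is odd.

## 4 Magnetized Morgan-Morgan disks

All the integrals above are elementary. Introduce oblate spheroidal coordinates by $r^2=a^2(1+x^2)(1-y^2)$ and $z=axy$, with $x\ge0$, so that $\rho_{\pm a}=a(x\mp iy)$. We take $\cot^{-1}$ with values in $(0,\pi)$.

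The integrals $I_l=H[(z-i\tau)^l]$ begin with $I_0=2\cot^{-1}x$ and $I_1=2ay$. Integrating the $\tau$-derivative of $(z-i\tau)^{l-1}\rho_\tau$ gives

$$lI_l+(l-1)r^2I_{l-2}=2a\operatorname{Im}\left[(z+ia)^{l-1}(x+iy)\right].\tag{13}$$

Hence $H$ maps polynomials in $\tau$ to polynomials in $x$, $y$ and $\cot^{-1}x$. The function $\Lambda_V$ is also elementary, because its $y$-derivative is rational in $y$.

We also need

$$R_\pm H\!\left[\frac1{k\mp i\tau}\right]=2\cot^{-1}\frac{kx\pm ay}{R_\pm}.\tag{14}$$

To prove this, vary $a$ at fixed $(r,z)$. Both sides vanish as $a\to0$. We have

$$ax_{,a}=-\frac{x(1+x^2)}{x^2+y^2},\qquad ay_{,a}=\frac{y(1-y^2)}{x^2+y^2},\qquad (kx\pm ay)^2+R_\pm^2=(k^2+a^2)(1+x^2).$$

It follows that both sides have the derivative $2R_\pm(kx\mp ay)/[a(k^2+a^2)(x^2+y^2)]$, which proves (14). Consequently,

$$b_\pm=\nu(ik)\cot^{-1}\frac{kx\pm ay}{R_\pm}+\frac{R_\pm}2H\!\left[\frac{\nu(\tau)-\nu(ik)}{k\mp i\tau}\right],\tag{15}$$

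where the argument of $H$ is a polynomial.

The Morgan-Morgan seeds used in [9], whose coefficients come from [19], correspond to

$$\nu=\frac{V_0}{\pi}\left(1-\frac{\tau^2}{a^2}\right)^n,\qquad V_0=\frac{\pi m}{2a}\,\frac{(2n+1)!!}{(2n)!!}.\tag{16}$$

For instance, the first member of our family is (12) with

$$\begin{aligned}V&=\frac{3m}{4a^3}\left[(2a^2+2z^2-r^2)\cot^{-1}x+a^2x-3azy\right],\\ b_\pm&=\frac{3m}{4a^3}\left[(a^2+k^2)\cot^{-1}\frac{kx\pm ay}{R_\pm}-R_\pm\left((k\pm z)\cot^{-1}x\mp ay\right)\right].\end{aligned}\tag{17}$$

For a general seed we can write $\nu(\tau)=\int_{|\tau|}^a|\nu'(a')|\,da'$. Thus $V$ and $b_\pm$ are positive superpositions of the same quantities for $\nu=1$ and radii $a'\le a$. By (14), $b_\pm$ is bounded and $b_\pm/R_\pm$ is strictly positive everywhere. This includes both faces of the disk, and also the point $R_\pm=0$, where $kx\pm ay>0$.

The same superposition gives, on the upper face of the disk,

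$$\Sigma:=-V_{,z}=2\int_r^a\frac{|\nu'(a')|\,da'}{\sqrt{a'^2-r^2}},\qquad V=\int_{-\pi/2}^{\pi/2}\nu(r\sin\phi)\,d\phi .\tag{18}$$

So $\Sigma>0$ for $r<a$, and $g:=-rV_{,r}\ge0$. We denote by $g_*$ the maximum of $g$ on the disk, and by $V_0=\pi\nu(0)$ the central value of $V$. For (16) one recovers the familiar profile $\Sigma=(2n+1)ma^{-2}(1-r^2/a^2)^{n-1/2}$.

## 5 The behavior of the solutions

### 5.1 Regularity

A Bäcklund transformation usually creates a horizon or a singularity on the segment $r=0$, $|z|\le k$, and it may create singular rings. We show that neither occurs here. The addition formulas give

$$\mathcal E_\pm=e^V\frac{X_\pm-1}{X_\pm+1},\qquad X_\pm=\frac{E_\pm}{G_\pm}=\frac{R_\mp\coth b_\mp+R_\pm\tanh b_\pm}{2k}.\tag{19}$$

Now $b_\pm=R_\pm h_\pm$, where $h_\pm$ is harmonic and positive outside the disk. For $h>0$, both $R\coth(Rh)$ and $R\tanh(Rh)$ are analytic functions of $R^2$ and $h$, and the first is positive. Hence $X_\pm$ are analytic and positive outside the disk, including at the points $R_\pm=0$.

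With $\sigma=\tanh b_+\tanh b_-<1$, the triangle inequality gives

$$4k^2X_+X_-=(R_++R_-)^2+\frac{R_+R_-}{\sigma}(1-\sigma)^2>4k^2.\tag{20}$$

The inequality remains strict at $R_\pm=0$, because $R_+R_-/\sigma$ has a positive limit there. Therefore

$$e^\Phi=e^V\frac{X_+X_--1}{(X_++1)(X_-+1)}$$

is positive and analytic, and $\chi$ is analytic.

By (9), on the axis we have $q=0$, $\alpha=V_k$, $\delta=V$ for $z>k$, and $p=0$, $\alpha=V$, $\delta=V_k$ for $0<z<k$. In both cases (12) gives $\Lambda=A=0$, and the same holds for $z<0$ by symmetry. Integrating (3) from the axis shows that $\Lambda/r^2$ and $A/r^2$ are analytic in $(r^2,z)$.

We conclude that *for every seed and every $k>0$, the spacetime and the magnetic field are analytic outside the disk, with no horizon, strut or Dirac string.*

For $r<a$ the closed forms are analytic up to each face of the disk. At the rim we use the identities

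$$\partial_zH[f]=-iH[f'],\qquad (r\partial_r+z\partial_z)H[f]=H[\tau f'],$$

which follow by integration by parts when $f(\pm a)=0$. They can be applied $n$ times to $\nu$, and $H$ of a polynomial is continuous on each closed half-space. So $V$ is of class $C^n$ on each closed half-space. Near the rim the same holds for $b_\pm$ by (8), and then for all the functions in (12).

Thus the magnetic field and the first derivatives of the metric are bounded, and no source is concentrated on the rim. For $n\ge2$ the curvature outside the disk is bounded as well. For $n=1$ the curvature of the seed already diverges at the rim [9], and we claim only $C^1$ regularity there.

### 5.2 Asymptotic behavior

Let $\varrho=\sqrt{r^2+z^2}$. The integrands in (6) and (7) have convergent expansions in $1/\varrho$, which give

$$V=\frac m\varrho+O(\varrho^{-3}),\qquad \alpha=V_k+O(\varrho^{-2}),\qquad \delta=\frac{mz}{\varrho^2}+O(\varrho^{-2}).$$

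Substituting in $\Phi$ and $\chi$, and integrating (3) from the axis, we obtain

$$\Phi=-\frac M\varrho+O(\varrho^{-2}),\quad \chi=-\frac{\mu z}{\varrho^3}+O(\varrho^{-3}),\quad A=\frac{\mu r^2}{\varrho^3}+O(\varrho^{-2}),\quad \Lambda=O(\varrho^{-2}).\tag{21}$$

Hence *all the solutions are asymptotically flat*, with mass and magnetic dipole moment

$$M=2k\tanh V_k-m,\qquad \mu=\frac{2k\,(m-k\tanh V_k)}{\cosh V_k}.\tag{22}$$

Since $V_k=\int_{-a}^a k\nu\,d\tau/(k^2+\tau^2)<m/k$, the dipole moment is always positive.

As $k\to\infty$ we have $b_\pm\to V/2$ and $X_\pm\to\coth V$. So $\mathcal E_\pm\to e^{-V}$, which is the vacuum disk.

An external field can be added by a Harrison transformation [20]. It replaces $W=A+ire^{-\Phi}$ by $W/(1+q_0W)$, for a real constant $q_0$, and multiplies $e^\Lambda$ by $|1+q_0W|^4$. The disks of [9] are the limit $k\to\infty$ of the resulting family.

### 5.3 Energy conditions

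On the upper face of the disk we have $v=0$, $q=1$, $p=r/k$, $u_{,z}=0$ and $v_{,z}=1/(ku)$. Equation (10) gives

$$\alpha_{,r}=\frac{V_{,r}}u,\qquad \alpha_{,z}=-\frac\Sigma u,\qquad \delta_{,r}=-\frac{p\Sigma}u,\qquad \delta_{,z}=\frac g{ku}.\tag{23}$$

By (9), $\alpha=V_0$ at the center, so $0<\alpha\le V_0$ on the disk. The odd function $\delta$ vanishes at the rim. Using (18), we find

$$0\le\delta\le\frac1k\int_r^a\Sigma(r')\,r'dr'=\frac2k\int_r^a|\nu'(a')|\sqrt{a'^2-r^2}\,da'\le\frac{a^2-r^2}{k}\,\Sigma.\tag{24}$$

Differentiating (12), we obtain

$$\begin{aligned}\Phi_{,z}&=\Gamma\Sigma+\frac{2cs}{ku}\left(\frac gN+\frac{1+g}D\right),\\ \Lambda_{,z}&=2g\Sigma+\frac4{uN}\left(\frac{g\,cs}k-p^2CS\,\Sigma\right),\\ \Gamma&=-1+\frac2u\left[\frac{(uC+S)(uS+C)}D-\frac{p^2CS}N\right],\end{aligned}\tag{25}$$

where now $N=p^2C^2+c^2$ and $D=(uC+S)^2-s^2>0$.

These expressions, together with $\chi=-2e^VuCs/D$, give the source (4) in closed form. By (23) and (24), $\epsilon$, $P$ and $j$ are $O(\Sigma)$, so they are bounded and vanish at the rim. The current is not identically zero, since $\chi<0$ for $r<a$ and $\chi=0$ at the rim.

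Setting $\delta=0$ in $N$ and $D$ can only decrease $\Gamma$. Because $(uC+S)(uC-S)=1+p^2C^2$, this gives

$$\Gamma\ge\frac{1-p^2C^2}{1+p^2C^2},\tag{26}$$

with equality at the rim. Let $\kappa$ be the value of $pC$ at the rim:

$$\kappa=\frac ak\cosh\alpha(a,0),\qquad \frac ak<\kappa\le\frac ak\cosh V_0 .$$

By (24), $\delta/\Sigma\to0$ at the rim, so $\Phi_{,z}/\Sigma\to(1-\kappa^2)/(1+\kappa^2)$. Hence the energy conditions fail whenever $\kappa>1$.

Suppose now that $g_*\le1$. Then $(rC)_{,r}=C-gS/u>0$, so $pC\le\kappa$ on the whole disk. From (25) and (26) we conclude that

$$\epsilon+P\ge0\ \text{ on the whole disk}\quad\Longleftrightarrow\quad\kappa\le1.\tag{27}$$

In this range the mass is positive. Indeed, $\nabla^2\Phi\ge0$ outside the disk, and Gauss's theorem gives $M\ge\int_0^a\Phi_{,z}\,r\,dr>0$.

For the second condition in (5), note that $cs/N\le\tanh\delta\le a^2\Sigma/k$. Dropping positive terms in (25), we get

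$$\Phi_{,z}-\Lambda_{,z}\ge(\Gamma-2g)\Sigma-\frac{2g\,cs}{kuN}\ge\left[\frac{1-\kappa^2}{1+\kappa^2}-2g_*(1+\kappa^2)\right]\Sigma.$$

Therefore *the weak, strong and dominant energy conditions hold everywhere, and $M>0$, provided that*

$$2g_*\le\frac{1-\kappa^2}{(1+\kappa^2)^2}.\tag{28}$$

This condition is sharp in two limits. As $k\to\infty$ it becomes $g_*\le1/2$, which is necessary and sufficient for the vacuum disk, where $\Phi_{,z}=\Sigma$ and $\Lambda_{,z}=2g\Sigma$. As $m\to0$ with a fixed profile it admits every $k>a$, while every $k\le a$ is excluded because then $\kappa>1$.

For the Morgan-Morgan seeds, (18) gives

$$g=\frac{V_0}\pi\int_{-\pi/2}^{\pi/2}2n\,\xi(1-\xi)^{n-1}d\phi,\qquad \xi=\frac{r^2\sin^2\phi}{a^2}.$$

For $n=1$ this equals $V_0r^2/a^2$. For $n\ge2$ the integrand is at most $2(1-1/n)^{n-1}\le1$. So $g_*\le V_0$ in all cases. The right side of (28) is at least $12/25$ for $\kappa\le1/2$. Thus the energy conditions hold *for every $n\ge1$* when

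$$V_0\le\tfrac6{25},\qquad k\ge2a\cosh V_0.\tag{29}$$

Equation (25) also gives $\Lambda_{,z}\ge2\Sigma\,(g-r^2k^{-2}\sinh2V_0)$. For these seeds $g/r^2$ is nonincreasing, so $P>0$ on $0<r<a$ if $k^2g(a)>a^2\sinh2V_0$. Together with (28), this gives the counterrotating interpretation, with speeds strictly below that of light. For $n=1$ the extra condition follows from (29).

The magnetization need not be small. For $n=1$, letting $m\to0$ and then $k\to a^+$ stays within (28), and (22) gives $\mu/(Ma)\to(10-3\pi)/(3\pi-8)\approx0.40$.

## 6 Disks with prescribed magnetic multipoles

The family (12) has one magnetic parameter. We now obtain arbitrarily many. Fix a seed with $g_*<1/2$ and an integer $\ell\ge1$. Let $-\mu_l$ be the coefficient of $z^{-2l}$ in the expansion of $\chi(0,z)$ as $z\to+\infty$. Thus $\mu_1,\mu_2,\dots$ are the dipole, octupole and higher coefficients in Weyl coordinates.

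For real $w\ne0$ put $R_w=|\zeta-w|$ and $\beta_w=\frac12R_wH[\nu/(i\tau-w)]$, so that $\beta_{\pm k}=\mp b_\pm$. We use the following form of the multiple Bäcklund transformation [13, 17, 21]. Take distinct real numbers $w_1,\dots,w_K,w_1',\dots,w_K'$ and constants $\gamma_w$ with imaginary part $\pi/4$, and let $Q_w=R_w\tanh(\beta_w+\gamma_w)$. Then

$$\mathcal E=e^{-V}\frac{\det(L_{ij}-1)}{\det(L_{ij}+1)},\qquad L_{ij}=\frac{Q_{w_i}-Q_{w_j'}}{w_i-w_j'},\tag{30}$$

where $\mp1$ is added to every entry, satisfies $(\mathcal E+\tilde{\mathcal E})\nabla^2\mathcal E=2(\nabla\mathcal E)^2$. Here $\tilde{\mathcal E}$ is the complex conjugate, which is obtained by replacing $\tanh$ with $\coth$.

This equation and its conjugate are meromorphic in the constants $\gamma_w$, so they persist for $\gamma_{w_i}=i\pi/2$ and $\gamma_{w_j'}=0$. Both potentials are then real, and $\mathcal E_+=\mathcal E$, $\mathcal E_-=\tilde{\mathcal E}$ solve (2).

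Choose distinct $k_1,\dots,k_\ell>0$ and small parameters $\lambda=(\lambda_1,\dots,\lambda_\ell)$. Take $K=2\ell$, with the pairs

$$(w,w')=(k_j,\;k_j+\lambda_j)\qquad\text{and}\qquad(-k_j-\lambda_j,\;-k_j).$$

Reflection sends $R_w\to R_{-w}$ and $\beta_w\to-\beta_{-w}$. It therefore exchanges $\mathcal E_+$ and $\mathcal E_-$.

**Regularity.** By Section 4, $R_w/\sinh2|\beta_w|$ and $R_w\coth|\beta_w|$ lie between positive multiples of $1+\varrho$. Hence the off-diagonal entries of $L$ are $O(1+\varrho)$, while $1/L_{ii}$ is analytic in $\lambda$ and is $O(|\lambda|/(1+\varrho))$. After each row is divided by $L_{ii}$, both matrices in (30) are uniformly close to the identity. So, for small $\lambda$, the potentials are positive and analytic outside the disk, and

$$\mathcal E_\pm=e^{-V}\Big[1\pm\sum_j\lambda_j\psi_{k_j}+O(|\lambda|^2)\Big],\qquad \psi_k=\frac{\sinh2b_-}{R_-}-\frac{\sinh2b_+}{R_+}.\tag{31}$$

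At infinity $R_w/\varrho$ and $\beta_w$ have limits that do not depend on the direction. Thus $\mathcal E_\pm=1+\text{const}/\varrho+O(\varrho^{-2})$, and $\chi=O(\varrho^{-2})$ because it is odd. Integrating (3) from the axis gives even functions $A$ and $\Lambda$ that vanish on the axis and at infinity. The solution is asymptotically flat and has the regularity found in Section 5.1.

**Energy conditions.** Near the disk, $\Phi+V$ and $e^V\chi$ are analytic functions of $\lambda$, $r$, $z$ and of the quantities $\alpha$, $\delta$ belonging to $k=k_j$ and $k=k_j+\lambda_j$. Both vanish at $\lambda=0$. Under a simultaneous change of sign of $z$ and all the $\delta$, the first is even and the second is odd.

By (23) and (24), the quantities $\delta$, $\delta_{,r}$ and $\alpha_{,z}$ are $O(\Sigma)$ on the disk, and $\delta_{,z}$ and $\alpha_{,r}$ are bounded. The chain rule and (3) then give, uniformly on the disk,

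$$\Phi_{,z}=\Sigma\,[1+O(|\lambda|)],\qquad \chi_{,r}=\Sigma\,O(|\lambda|),\qquad \Lambda_{,z}=2\Sigma\,[g+O(|\lambda|)].$$

Since $g_*<1/2$, conditions (5) hold for small $\lambda$.

**Independence of the multipoles.** Let $T(z)=z\tanh V(0,z)$. By (9), on the axis with $z>k$,

$$\psi_k=2\cosh V\cosh V_k\;\frac{T(z)-T(k)}{z^2-k^2}.$$

The series of $V(0,z)$ in $1/z$ is odd, so the even part of $e^{-V}\psi_k$ is $\psi_k\cosh V$. Multiplication by $\cosh^2V$ acts on the coefficients by an invertible triangular matrix. Hence $\partial(\mu_1,\dots,\mu_\ell)/\partial\lambda$ is invertible at $\lambda=0$ if $\det[f_l(k_j)]\neq0$, where

$$f_l(k)=-k^{2l-2}T(k)+\text{polynomial in }k$$

is the coefficient of $z^{-2l}$ in $[T(z)-T(k)]/(z^2-k^2)$.

A linear relation among $f_1,\dots,f_\ell$ would make $T$ rational. But $V_k$ equals $2\nu(ik)\cot^{-1}(k/a)$ plus a polynomial. Continuation around $k=ia$ adds to it the nonconstant function $\pm2\pi\nu(ik)$, so $\tanh V_k$ is not single-valued. The $f_l$ are therefore linearly independent, and the $k_j$ can be chosen so that the determinant is nonzero.

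By the inverse function theorem, *every sufficiently small $(\mu_1,\dots,\mu_\ell)$ is realized by an exact, asymptotically flat disk of radius $a$ that is regular outside the disk and satisfies all the energy conditions.* Its potentials $e^\Phi$ and $\chi$ are elementary, and $A$ and $\Lambda$ follow by quadrature.

## 7 Concluding remarks

We have shown that every Morgan-Morgan disk has an elementary magnetized version whose field is generated by the disk itself. In contrast with [9, 10, 11], these solutions combine asymptotic flatness, positive mass, finite radius and a nonzero current. Regularity outside the disk holds for all values of the parameters. The energy conditions hold in the range (28), which contains the range (29) for every member of the Morgan-Morgan family.

Three questions remain. Condition (28) is sufficient, and we have proved it sharp only in two limits. The construction of Section 6 is restricted to small multipole coefficients. Finally, we have not studied the stability of the disks.

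## Appendix

We verify that (12) satisfies (3). Take $\partial=\partial/\partial\omega$ and put

$$J=\sinh\omega=pv+iuq,\qquad Z=\partial V/J,\qquad \Theta=pC+iqc,$$

so that $N=\Theta\bar\Theta$. We use only the relations $u^2-p^2=v^2+q^2=C^2-S^2=c^2-s^2=1$ and

$$\partial u=\tfrac p2,\quad \partial p=\tfrac u2,\quad \partial v=\tfrac{iq}2,\quad \partial q=-\tfrac{iv}2,\quad \partial r=-\tfrac{ikJ}2,\quad \partial\alpha=iqZ,\quad \partial\delta=pZ.$$

**Derivatives of the potentials.** We have $\partial E_-=\bar\Theta/2+(iquS-pvs)Z$ and $\partial G_-=(iqC-pc)Z$. In

$$e^{-V}D_-^2\,\partial\mathcal E_-=(E_-^2-G_-^2)JZ+2(G_-\partial E_--E_-\partial G_-),$$

the term without $Z$ is $G_-\bar\Theta$. The coefficient of $Z$ is

$$p\left[v(p^2C^2-q^2c^2)+2uq^2Cc\right]+iq\left[u(p^2C^2-q^2c^2)-2vp^2Cc\right]=J\bar\Theta^2.$$

The substitution $(c,s)\to(-c,-s)$ gives the result for $\mathcal E_+$. Thus

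$$\partial\mathcal E_-=\frac{e^V\bar\Theta(\bar\Theta\,\partial V+G_-)}{D_-^2},\qquad \partial\mathcal E_+=\frac{e^V\Theta(\Theta\,\partial V+G_+)}{D_+^2}.\tag{A1}$$

**The equation for $\Lambda$.** From (A1),

$$e^{-2\Phi}\partial\mathcal E_+\partial\mathcal E_-=(\partial V)^2+\frac\Omega N,\qquad \Omega=2(pCS-iqcs)\,\partial V+C^2-c^2.$$

On the other hand, $\partial N=puC^2-iqvc^2+2ipq(pCS-iqcs)Z$ and $p^2+q^2=J\bar J$. Hence

$$2\,\partial\ln\frac N{p^2+q^2}=\frac{2ipq}{J}\,\frac\Omega N=\frac r{\partial r}\,\frac\Omega N .$$

Adding the equation for $\Lambda_V$ gives the second equation of (3).

**The equation for $A$.** Put $\Xi=p(c+vs)+iq(C+uS)$. Direct expansion gives

$$\begin{gathered}2\Xi+2ipq\Theta=JD_+-\bar JD_-,\qquad E_+D_--G_-D_+=N,\\ \operatorname{Im}(J\Theta)=pqE_+,\qquad \operatorname{Im}(J\bar\Theta)=pqE_- .\end{gathered}$$

These identities imply $2\operatorname{Im}(\Xi\bar\Theta)=pq(D-N)$ and

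$$JD_-\Theta-2ipqD_+G_-=\bar\Theta\,(JD_+-2\Xi).\tag{A2}$$

The first of these and (12) show that

$$\mathcal W:=-A+ire^{-\Phi}=ke^{-V}\left(\frac{2\Xi}\Theta+ipq\right)-\frac{2k}{\cosh V_k}.$$

Let $Y=\frac12-ipqZ$ and $\Pi=vC+uc+(uv+ipq)G_+$. Then

$$\partial(e^{-V}\Xi)=e^{-V}\Pi Y,\qquad \partial(ipq\,e^{-V})=e^{-V}JY,\qquad \partial\Theta=\tfrac12D_+-G_+Y .$$

The two identities

$$\begin{aligned}2(uv+ipq)\Theta+2\Xi&=2JE_++JG_+-\bar JG_-,\\ J\Theta^2+2(vC+uc)\Theta&=JE_+^2+\bar JG_+G_-\end{aligned}$$

give $J\Theta^2+2\Pi\Theta+2G_+\Xi=JD_+^2$. Therefore

$$\partial\mathcal W=\frac{ke^{-V}D_+}{\Theta^2}\,(JD_+Y-\Xi).\tag{A3}$$

From (A1) we also have

$$ie^{-\Phi}\partial r-ire^{-2\Phi}\partial\mathcal E_-=\frac{ke^{-V}D_+}{\Theta^2}\left[\frac{JD_-\Theta-2ipqD_+G_-}{2\bar\Theta}-ipqJD_+Z\right].$$

By (A2), the right side equals (A3). Since $\mathcal E_-=e^\Phi-\chi$, this equality reduces to $\partial A=-ire^{-2\Phi}\partial\chi$, which is the first equation of (3).
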